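\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,times}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Tight maximin share approximations in multi-hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider maximin share (MMS) allocations among $n$ agents when every indivisible item is relevant to at most $p$ of them. For subadditive valuations the optimal ratio $1/2$ was known for multi-graphs, that is, for $p=2$. We prove it for all $p\le cn$, where $c>0$ is an absolute constant. We also show that every agent can receive half of her $1$-out-of-$d$ share with $d=p\cdot n^{o(1)}$. This follows from a general rounding theorem: a fractional allocation that uses at most an $n^{-o(1)}$ fraction of each item can be rounded so that all agents simultaneously keep half of their value. The slack cannot be constant, and must be at least $2^{(1-o(1))\sqrt{\log_2 n}}$. In contrast, $O(p)$ bundles suffice for additive and XOS valuations, for any number of agents.
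\end{abstract}

\section{Introduction}

When goods cannot be divided, an agent cannot always be given a $1/n$ fraction of their total value. The \emph{maximin share} (MMS) of Budish~\cite{Bud11} is the standard substitute for this benchmark. It is the largest value $\mu$ such that the agent can split the goods into $n$ bundles, each worth at least $\mu$ to her. Even this may be unattainable for all agents at once~\cite{KPW18}, so one asks for the largest fraction of the MMS that can always be guaranteed.

For subadditive valuations this fraction is at most $1/2$~\cite{GHS22}. A constant lower bound was obtained only recently~\cite{FF26,NPS26}, and the best one is $1/8$~\cite{FF26}. The ratio $1/2$ has been reached in a few special cases: at most four agents, two types of agents~\cite{CCMS25}, and multi-graphs.

\paragraph{Hypergraphical Valuations.}
In the graphical model of~\cite{CFKS23}, agents are vertices and each item is an edge that matters only to its endpoints. Christodoulou and Mastrakoulis~\cite{CM25} proved that multi-graphs admit exact MMS allocations for additive valuations, $2/3$-MMS allocations for XOS valuations when $n\ge3$, and $1/2$-MMS allocations for subadditive valuations. Feige~\cite{Fei25} obtained the last ratio even for the $1$-out-of-$2$ share, in which the goods are split into only two bundles.

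The authors of~\cite{CM25} ask what can be guaranteed in multi-hypergraphs, where an item may be relevant to $p$ agents. The case $p=n$ is the unrestricted problem. Both proofs of the ratio $1/2$ rely on an agent having a single rival for each item, and so they do not cover $p=3$. For larger $p$ the available guarantees were $\Omega(1/p)$, from~\cite{Fei25}, and the general bound $1/8$.

\subsection{Our Contribution}

We answer this question for all three valuation classes (Table~\ref{tab}). The main results concern subadditive valuations. The additive and XOS bounds are short applications of known methods, and they provide the baseline for comparison.

\paragraph{Additive Valuations.}
In Section~\ref{sec:add} we show that every agent can get her full $1$-out-of-$(2p-1)$ share (Theorem~\ref{thm:add}).

\paragraph{XOS Valuations.}
In Section~\ref{sec:xos} we show that for $d\ge p$ the optimal approximation of the $1$-out-of-$d$ share is $1-\Theta(p/d)$, for every $n\ge p$ (Theorems~\ref{thm:xos} and~\ref{thm:xosupper}).

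\paragraph{Subadditive Valuations.}
Section~\ref{sec:sub} contains three results.
\begin{enumerate}
\item A $1/2$-MMS allocation exists whenever $p\le cn$, for an absolute constant $c>0$ (Theorem~\ref{thm:linear}). Thus the optimal ratio persists until $p$ is within a constant factor of the unrestricted problem.

\item For every $\gamma>0$, each agent can get half of her $1$-out-of-$d$ share with $d=O_\gamma(p\,n^{\gamma})$ (Corollary~\ref{cor:ordinal}). Since $d\ge p$ is necessary, this is optimal up to a factor $n^{o(1)}$.

The underlying statement, Theorem~\ref{thm:round}, needs no hypergraph structure. It rounds any solution of the configuration LP that uses each item to an extent at most $c_\gamma n^{-\gamma}$, and gives \emph{every} agent half the value of one of her bundles. The rounding schemes of~\cite{Fei09,SS25,MNP26} let each agent fail with probability comparable to the extent to which items are used. A union bound therefore needs that extent to be $O(1/n)$.

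\item The factor $n^{o(1)}$ cannot be replaced by a constant, or by a power of $\log n$. For $d<2^{p-1}$ there are instances with at most $2^{(p-1)^2}$ agents in which some agent gets at most a third of her $1$-out-of-$d$ share (Theorem~\ref{thm:subupper}). So when $n$ is unrestricted, the ratio $1/2$ needs $\Theta(p)$ bundles for XOS agents and at least exponentially many for subadditive agents.
\end{enumerate}

\paragraph{Discussion.}
Both positive results for subadditive agents let the agents place random bids on the items. An agent whose budget matches the competing bids wins half the value of a bundle with constant probability. Repetition does not simply drive her failure probability to zero, since one unfavorable outcome of the other bids can defeat all her attempts together.

We deal with this in two ways. For Theorem~\ref{thm:linear}, unsatisfied agents bid again, and an exchangeability argument shows that the process can end. For Theorem~\ref{thm:round}, bids must respect a hierarchy of polynomial budgets, each of which prevents the previous one from being concentrated on a single agent.

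We do not determine the optimal ratio for $p=n$. The constant $c=2^{-26}$ is not optimized, and the subadditive proofs do not give polynomial-time algorithms.

\begin{table}[t]
\centering\small
\caption{MMS approximation ratios for $n\ge3$ agents. Brackets contain a lower and an upper bound. The last column is proved here.}
\label{tab}
\begin{tabular}{lccc}
\toprule
\textbf{Valuations} & \textbf{General model} & \textbf{Multi-graphs}~\cite{CM25} & \textbf{Rank $p\ge2$}\\
\midrule
Additive & $[\frac79,\frac{20}{21}]$ \cite{HZ25,EG26} & exact & exact for $p\le\frac{n+1}2$\\[4pt]
XOS & $[\frac5{16},\frac12]$ \cite{LS26,GHS22} & $[\frac23,\,1-\frac1{\lceil n/2\rceil+1}]$ & $[1-\frac{4(p-1)}n,\,1-\frac{p-1}{3n}]$\\[4pt]
Subadditive & $[\frac18,\frac12]$ \cite{FF26,GHS22} & $\frac12$ & $\frac12$ for $p\le cn$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Further related work}

\paragraph{Maximin Share and $\alpha$-MMS.}
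For general subadditive valuations, the guarantee rose from $\Omega(1/\log\log n)$~\cite{SS25,Fei25} to $\Omega(1/\log^* n)$~\cite{LS26} and then to a constant~\cite{FF26,NPS26}. These proofs build several allocations and merge them by the lemma of~\cite{Fei25}. The merging costs a further factor of at least two, so we have to work with a single allocation. For XOS valuations with unequal entitlements, see~\cite{FR26}.

\paragraph{Rounding and Bidding.}
Feige~\cite{Fei09} rounds the configuration LP so that each subadditive agent keeps half of her value in expectation. Seddighin and Seddighin~\cite{SS25} use slack in the LP to raise the success probability of each agent. Bidding an independent copy of the competing bids appears in~\cite{FFGL13}, and MacRury et al.~\cite{MNP26} express the rounding as a fixed point of such bids. The minimax form that we use (Lemma~\ref{lem:bid}) is the argument of~\cite{NPS24,LS26}.

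\paragraph{Graphical Valuations.}
Most work on this model concerns EFX. See~\cite{AAM26} for multi-graphs and~\cite{LSS26} for hypergraphs.

\section{Preliminaries}

There is a set $V$ of $n$ agents and a set $E$ of $m\ge1$ items. Agent $i$ has a set $E_i\subseteq E$ of incident items and a valuation $v_i$ with $v_i(S)=v_i(S\cap E_i)$. The instance is a \emph{multi-hypergraph of rank $p$} if each item lies in at most $p$ of the sets $E_i$. We always assume $p\ge2$.

\paragraph{Valuation Classes.}
All valuations are monotone and vanish on the empty set. A valuation is \emph{additive} if it is a sum of nonnegative item values, and \emph{XOS} if it is a maximum of additive valuations. It is \emph{subadditive} if $v(S\cup S')\le v(S)+v(S')$ for all $S,S'$.

\paragraph{Allocations.}
An allocation consists of disjoint sets $X_1,\dots,X_n$. Unallocated items can be added to these sets without harm. A \emph{fractional allocation} gives each agent $i$ a probability distribution $\mathcal D_i$ over subsets of $E$. Its \emph{load} is
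\[
\max_{e\in E}\ \sum_{i\in V}\Pr_{B\sim\mathcal D_i}[e\in B].
\]

\paragraph{Fairness Notions.}
The \emph{$1$-out-of-$d$ share} $\mu_i^d$ is the largest $\mu$ such that $E$ has a partition into $d$ sets of value at least $\mu$ for $i$. An allocation is \emph{$\alpha$-out-of-$d$ MMS} if $v_i(X_i)\ge\alpha\mu_i^d$ for all $i$. When $d=n$ it is called \emph{$\alpha$-MMS}.

\paragraph{Canonical Partitions.}
Given $d$, we fix for each $i$ a partition $B_{i,1},\dots,B_{i,d}$ of $E_i$ into \emph{canonical bundles} with $v_i(B_{i,t})\ge\mu_i^d$. If each agent picks a canonical bundle uniformly at random, we get a fractional allocation of load at most $p/d$.

\section{Additive valuations}\label{sec:add}

The following theorem uses the grouping argument of Shmoys and Tardos~\cite{ST93}. For $p=2$ it is the $1$-out-of-$3$ guarantee of~\cite{CM25}.

\begin{theorem}\label{thm:add}
Every multi-hypergraph of rank $p$ with additive agents has a $1$-out-of-$(2p-1)$ MMS allocation.
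\end{theorem}

\begin{proof}
Each agent sorts her incident items by decreasing value and cuts the list into consecutive blocks of $p$ items, discarding an incomplete last block. Each block has $p$ items and each item is in at most $p$ blocks. By Hall's theorem the blocks have distinct representatives. Give each agent the representatives of her blocks.

Let $a_1\ge a_2\ge\cdots$ be the item values of agent $i$, padded with zeros. She receives at least $\sum_{k\ge1}a_{kp}\ge\frac1p\sum_{j\ge p}a_j$. At least $p$ of her $2p-1$ canonical bundles avoid her first $p-1$ items, so $\sum_{j\ge p}a_j\ge p\,\mu_i^{2p-1}$.
\end{proof}

\section{XOS valuations}\label{sec:xos}

\subsection{Lower Bound}

We apply the counting method of Rosenfeld~\cite{Ros20}, which Wanless and Wood~\cite{WW22} used for independent transversals.

\begin{theorem}\label{thm:xos}
Every multi-hypergraph of rank $p$ with XOS agents has a $\bigl(1-\frac{4(p-1)}d\bigr)$-out-of-$d$ MMS allocation.
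\end{theorem}

\begin{proof}
Ignore the agents with $\mu_i^d=0$ and put $\delta=4(p-1)/d$. For each canonical bundle, rescale an additive function that attains its value. This gives an additive $a_{i,t}$ with $a_{i,t}(B_{i,t})=1$ and $v_i(S)\ge a_{i,t}(S)\mu_i^d$ for all $S\subseteq B_{i,t}$.

For $U\subseteq V$, call $\sigma\in[d]^U$ \emph{valid} if there are disjoint sets $X_j\subseteq B_{j,\sigma_j}$ with $a_{j,\sigma_j}(X_j)\ge1-\delta$ for all $j\in U$. Let $Z(U)$ count the valid vectors, so $Z(\emptyset)=1$. We prove by induction on $|U|$ that $Z(U)\ge\frac d2Z(U\setminus\{i\})$ for every $i\in U$. This implies $Z(V)>0$.

Write $U'=U\setminus\{i\}$. Restrictions of valid vectors are valid. Hence at most $Z(U'\setminus\{j\})\le\frac2dZ(U')$ valid vectors on $U'$ have a prescribed $j$-th coordinate. For a valid $\sigma$ on $U'$, let $W_\sigma=\bigcup_{j\in U'}B_{j,\sigma_j}$. An item of $E_i$ lies in at most $p-1$ canonical bundles of other agents, and therefore
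\[
\sum_{\sigma\text{ valid}}\ \sum_{t=1}^d a_{i,t}(B_{i,t}\cap W_\sigma)\le d\,(p-1)\,\frac2d\,Z(U').
\]
So at most $2(p-1)Z(U')/\delta=\frac d2Z(U')$ of the $d\,Z(U')$ terms exceed $\delta$. Every other pair $(\sigma,t)$ is valid on $U$, since we can give $B_{i,t}\setminus W_\sigma$ to agent $i$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:xosupper}
For all $n,d\ge p$ there is a multi-hypergraph of rank $p$ with $n$ XOS agents in which every allocation gives some agent at most $1-\frac{p-1}{3d}$ of her $1$-out-of-$d$ share.
\end{theorem}

\begin{proof}
Let $E=[d]^p$. For $i\le p$, put $B_{i,t}=\{x:x_i=t\}$ and $v_i(S)=\max_t|S\cap B_{i,t}|/d^{p-1}$, so that $\mu_i^d=1$. The other agents have no incident items. Any choice of one bundle for each $i\le p$ covers exactly $d^p-(d-1)^p$ items. In every allocation, the average value of these $p$ agents is thus at most
\[
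\frac dp\Bigl(1-\bigl(1-\tfrac1d\bigr)^p\Bigr)\le1-\frac{p-1}{2d}+\frac{(p-1)(p-2)}{6d^2}\le1-\frac{p-1}{3d}.\qedhere
\]
\end{proof}

\section{Subadditive valuations}\label{sec:sub}

No ratio above $1/2$ is possible in this section, however large $d$ is. The standard example (cf.~\cite{GHS22,CM25}) has a $d\times d$ grid of items. One agent has value $1$ for sets containing a row, another has value $1$ for sets containing a column, and each has value $1/2$ for her other nonempty sets.

\subsection{Our Tools}

A \emph{bid} is a vector in $\mathbb Z_{\ge0}^E$. We write $\one$ for the all-ones vector and $y(S)=\sum_{e\in S}y_e$. The vector $y|_B$ is obtained from $y$ by setting the coordinates outside $B$ to zero.

\begin{definition}
For agent $i$, a bid $z$ \emph{beats} a bid $y$ \emph{on} $B$ if $v_i(\{e\in B:z_e\ge y_e\})\ge\frac12v_i(B)$.
\end{definition}

This depends only on $y|_B$, and it remains true when $y$ decreases. The first lemma turns winning bids into an allocation.

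\begin{lemma}\label{lem:disjoint}
Suppose each agent $i$ has a set $B_i$ and a bid $z_i$ that beats $\one+\sum_{j\ne i}z_j$ on $B_i$. Then there are disjoint sets $X_i\subseteq B_i$ with $v_i(X_i)\ge\frac12v_i(B_i)$.
\end{lemma}

\begin{proof}
Give agent $i$ the items of $B_i$ on which her bid exceeds the sum of the other bids.
\end{proof}

The next lemma is the minimax argument of~\cite{NPS24,LS26}. It will be important that the set of allowed bids is arbitrary.

\begin{lemma}\label{lem:bid}
Fix an agent $i$, a set $B$, and a finite nonempty set $P$ of bids. There is a distribution $\pi$ on $P$ such that, for every $y\in P$, a bid drawn from $\pi$ beats $y$ on $B$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
The sets $\{e\in B:z_e\ge y_e\}$ and $\{e\in B:y_e\ge z_e\}$ cover $B$. By subadditivity, $z$ beats $y$ or $y$ beats $z$. So for any distribution of $y$ on $P$, an independent copy of $y$ beats $y$ with probability at least $1/2$. The minimax theorem now gives $\pi$.
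\end{proof}

We also need a form of the inequality of Hoffmann-J{\o}rgensen~\cite{HJ74}, whose short proof we include.

\begin{lemma}\label{lem:moment}
For every $u\ge1$ there is a constant $C_u\ge1$ with the following property. Let $N:\mathbb R_{\ge0}^E\to\mathbb R_{\ge0}$ be monotone, with $N(0)=0$ and $N(x+y)\le N(x)+N(y)$. Let $\xi_1,\dots,\xi_k$ be independent nonnegative random vectors with finite supports, and let $S=N(\sum_j\xi_j)$. Then
\[
\Ex[S^u]\le C_u\Bigl((\Ex S)^u+\sum_j\Ex[N(\xi_j)^u]\Bigr).
\]
\end{lemma}

\begin{proof}
Let $M=\max_jN(\xi_j)$ and $t>0$. Suppose $S>3t$ and $M\le t$, and let $j$ be the first index with $N(\xi_1+\dots+\xi_j)>t$. This quantity is at most $2t$, so $N(\xi_{j+1}+\dots+\xi_k)>t$. For fixed $j$, the last event is independent of $\xi_1,\dots,\xi_j$, and by monotonicity it has probability at most $\Pr[S>t]$. Summing over $j$ gives
\[
\Pr[S>3t]\le\Pr[S>t]^2+\Pr[M>t].
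\]
For $t>t_0:=2\cdot3^u\,\Ex S$, Markov's inequality gives $\Pr[S>t]\le3^{-u}/2$. Integrating against $ut^{u-1}\,dt$ yields
\[
3^{-u}\,\Ex[S^u]\le t_0^u+\tfrac12\,3^{-u}\,\Ex[S^u]+\Ex[M^u].
\]
The lemma follows because $M^u\le\sum_jN(\xi_j)^u$.
\end{proof}

\subsection{Approximate MMS for Linear Rank}

\begin{theorem}\label{thm:linear}
Every multi-hypergraph with $n$ subadditive agents and rank $p\le2^{-26}n$ has a $1/2$-MMS allocation.
\end{theorem}

We bound the running time of a random process by counting its possible histories, in the spirit of Moser and Tardos~\cite{MT10}. The probability of one history is bounded by adding fresh samples, a device inspired by the proof of the Kahn--Kalai conjecture~\cite{PP24}.

\begin{proof}
Use the canonical bundles for $d=n$. A \emph{$\tau$-attempt} of agent $i$ consists of a uniformly random canonical bundle $B$, and a bid drawn from the distribution of Lemma~\ref{lem:bid} for $B$ and $P=\{y:y(E)\le\tau\}$. The attempt is \emph{weak} if $\tau=m$ and \emph{strong} if $\tau=H:=2^{12}m$. All attempts are drawn independently.

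Given a collection of attempts, let $Y$ be $\one$ plus the sum of their bids. An attempt $(B,z)$ in the collection is \emph{alive} if $z$ beats $Y-z$ on $B$, and \emph{dead} otherwise. By Lemma~\ref{lem:disjoint}, it suffices to find a collection in which every agent has an attempt that is alive. We use two facts.
\begin{enumerate}
\item[(a)] A dead attempt stays dead when more attempts are added.
\item[(b)] If $Y(E_i)\le n\tau/2$, then a fresh $\tau$-attempt of agent $i$ is alive with probability at least $1/4$. Indeed, at least half of her bundles satisfy $Y(B)\le\tau$, and for these Lemma~\ref{lem:bid} applies to $Y|_B$.
\end{enumerate}

A \emph{group} consists of $15$ attempts of the same agent with the same $\tau$, and a \emph{batch} consists of $32$ such groups. Each agent has an infinite sequence of batches. The first is weak and the rest are strong. Start with the first batch of every agent. While some agent has only dead attempts, choose the first such agent and add her next batch.

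Let $R=\lfloor n/2^{11}\rfloor$. Since $n\ge2^{26}$, we have $R\ge n/2^{12}$. We show that with positive probability the process stops after fewer than $R$ additions.

Suppose it makes $R$ additions, $r_i$ of them for agent $i$. Consider the collection of the first $r_i+1$ batches of each agent $i$, and \emph{mark} the groups in her first $r_i$ batches. There are $32R$ marked groups, and by (a) all their attempts are dead.

\begin{claim}\label{clm:dead}
Fix nonnegative integers $(r_i)_{i\in V}$ with sum $R$. In the corresponding random collection, the probability that all attempts in the marked groups are dead is at most $2^{-16R}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:dead}]
For a set $S$ of marked groups, let $\mathcal C_S$ be the collection with a sixteenth attempt added to each group in $S$. Let $F_S$ be the event that, in $\mathcal C_S$, each group in $S$ has at most one attempt alive and the other marked groups have none. We must bound $\Pr[F_\emptyset]$.

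A batch of $\mathcal C_S$ has at most $512$ attempts. So in every outcome
\[
Y(E)\le m+512nm+512RH\le nH/2.
\]
Hence (b) always applies to strong attempts. It applies to weak attempts of agent $i$ unless $Y(E_i)>nm/2$. As $\sum_iY(E_i)\le pY(E)$, this exception holds for at most $pH/m=2^{12}p\le R/4$ agents. Together these agents have at most $8R$ weak groups.

Let $|S|<16R$. More than $16R$ marked groups lie outside $S$, so in every outcome (b) applies to at least half of them. By averaging, there is a fixed marked group $g\notin S$ with
\[
\Pr\bigl[F_S\text{ holds and the sixteenth attempt of $g$ is alive in }\mathcal C_{S\cup\{g\}}\bigr]\ge\tfrac18\Pr[F_S].
\]
By (a), the event on the left implies that $F_{S\cup\{g\}}$ holds and that the sixteenth attempt is the only one alive in $g$. The sixteen attempts of $g$ are exchangeable, and $F_{S\cup\{g\}}$ is symmetric in them. The left side is therefore at most $\frac1{16}\Pr[F_{S\cup\{g\}}]$. Thus $\Pr[F_S]\le\frac12\Pr[F_{S\cup\{g\}}]$. Applying this $16R$ times, starting from $S=\emptyset$, proves the claim.
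\end{proof}

The number of vectors $(r_i)$ is $\binom{n+R-1}{R}\le(e(n+R)/R)^R\le(4097e)^R<2^{14R}$. The process therefore makes $R$ additions with probability at most $2^{-2R}<1$.
\end{proof}

\subsection{Rounding Fractional Allocations}

We now turn to far fewer bundles than agents. The next theorem holds for arbitrary subadditive valuations.

\begin{theorem}\label{thm:round}
For every $\gamma>0$ there is $c_\gamma>0$ such that the following holds. Let $(\mathcal D_i)_{i\in V}$ be a fractional allocation of load at most $c_\gamma n^{-\gamma}$ among $n$ subadditive agents. Then there are sets $B_i\in\operatorname{supp}\mathcal D_i$ and disjoint sets $X_i\subseteq B_i$ with $v_i(X_i)\ge\frac12v_i(B_i)$ for every $i$.
\end{theorem}

Each agent will make $O(\log n)$ independent attempts. This suffices if, with constant probability, the competing bids are affordable to all agents at once. A bound on the sum of a bid's coordinates does not ensure that, because an agent with a large budget may spend it all on the items of an agent with a small one.

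We prevent such concentration by a second cost function, a polynomial of higher degree. It restricts only the agents with large budgets, who are a polynomially small fraction of all agents. They must now be able to afford the competing bids under the second cost as well. A third cost ensures this, and restricts still fewer agents. After a constant number of levels no agent is left.

\begin{proof}
Fix an integer $r\ge\max\{2,3/\gamma\}$. Let $C$ be the largest of the constants $C_u$ of Lemma~\ref{lem:moment} for $u\in\{r,r^2,\dots,r^r\}$. Put
\[
L=\lceil4\ln(2n)\rceil,\quad T=8CLn,\quad K=2r(2rT)^{1/r},\quad \theta=\frac1{2CLn^{1/r}},\quad \varepsilon=\frac\theta{4K}.
\]
Then $1/\varepsilon=O_r(n^{3/r})$, so it is enough to treat fractional allocations of load at most $\varepsilon$. For $0\le\ell\le r$ let $n_\ell=\theta^\ell n$. Note that $n_\ell\le T$ and $n_r<1$.

\medskip\noindent\textbf{The cost functions.}
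The costs depend on a parameter $a$ in the compact convex set
\[
\mathcal A=\Bigl\{(a_{i,\ell})_{i\in V,\,0\le\ell<r}:\ a_{i,\ell}\ge0,\ \ \sum_ia_{i,\ell}\le\varepsilon T\text{ for every }\ell\Bigr\}.
\]
We choose $a$ later. Put $w_{i,\ell}=a_{i,\ell}+\varepsilon T/n_\ell>0$. For $y\in\mathbb R_{\ge0}^E$, let $\Phi_0(y)=y(E)/m$, and for $0\le\ell<r$ define
\begin{equation}\label{eq:costs}
\Phi_{i,\ell}(y)=\Ex_{B\sim\mathcal D_i}\bigl[\Phi_\ell(y|_B)\bigr],\qquad
\Phi_{\ell+1}(y)=\sum_{i\in V}\left(\frac{\Phi_{i,\ell}(y)}{w_{i,\ell}}\right)^{r}.
\end{equation}

By induction, $\Phi_\ell$ and $\Phi_{i,\ell}$ are homogeneous polynomials of degree $r^\ell$, whose coefficients are nonnegative and continuous in $a$. Their $r^\ell$-th roots satisfy the triangle inequality. This also follows by induction, using Minkowski's inequality. The root of $\Phi_{i,\ell}$ is an $L^{r^\ell}$ norm of roots of $\Phi_\ell$, and the root of $\Phi_{\ell+1}$ is a weighted $L^{r^{\ell+1}}$ norm of the roots of the $\Phi_{i,\ell}$. Hence Lemma~\ref{lem:moment} applies to all these roots.

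Every monomial of $\Phi_\ell$ contains some variable $y_e$, and vanishes at $y|_B$ unless $e\in B$. The bound on the load therefore gives
\begin{equation}\label{eq:load}
\sum_i\Phi_{i,\ell}(y)\le\varepsilon\,\Phi_\ell(y).
\end{equation}
Since $w_{i,\ell}\ge\varepsilon T/n_\ell$, it follows that
\begin{equation}\label{eq:next}
\Phi_{\ell+1}(y)\le\bigl(n_\ell\,\Phi_\ell(y)/T\bigr)^r.
\end{equation}
In particular $\Phi_\ell(\one)\le1$ for all $\ell$.

Agent $i$ will have a budget of about $Kw_{i,\ell}$ at each level $\ell<r$. The first claim bounds the total cost of the bids. It also covers level $r$, where no budget is imposed.

\begin{claim}\label{clm:total}
Suppose that $\Phi_\ell(z_i)\le2Kw_{i,\ell}$ for all $i\in V$ and $\ell<r$. Then $\sum_i\Phi_\ell(z_i)\le n+\theta T$ for all $0\le\ell\le r$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:total}]
Let $V_0=V$ and $V_{\ell+1}=\{i:\Phi_\ell(z_i)>T/n_\ell\}$. By~\eqref{eq:next}, every $i\notin V_\ell$ has $\Phi_\ell(z_i)\le1$. As $T/n_\ell\ge1$, this also shows $V_{\ell+1}\subseteq V_\ell$.

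We prove $|V_\ell|\le n_\ell$ by induction. It holds for $\ell=0$. If it holds for some $\ell<r$, then
\[
\sum_{i\in V_\ell}\Phi_\ell(z_i)\le2K\Bigl(\varepsilon T+|V_\ell|\frac{\varepsilon T}{n_\ell}\Bigr)\le\theta T,
\]
and so $|V_{\ell+1}|\le\theta n_\ell=n_{\ell+1}$. Thus for $\ell<r$ the agents in $V_\ell$ contribute at most $\theta T$, and the others at most $n$. For $\ell=r$ the set $V_r$ is empty, because $n_r<1$.
\end{proof}

\noindent\textbf{The bidding strategies.}
Let $P_i(a)$ be the set of bids $y$ with $\Phi_\ell(y)\le Kw_{i,\ell}$ for all $\ell<r$. It contains the zero bid. Since $w_{i,0}\le2\varepsilon T$, it lies in the finite set $\mathcal Z=\{y\in\mathbb Z_{\ge0}^E:\Phi_0(y)\le2K\varepsilon T\}$, which does not depend on $a$. Call a distribution $\pi$ on $\mathcal Z$ \emph{suitable} for $(i,B)$ at $a$ if
\begin{enumerate}
\item[(i)] every $z$ in its support has $\Phi_\ell(z)<2Kw_{i,\ell}$ for all $\ell<r$, and
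\item[(ii)] for every $y\in P_i(a)$, a bid drawn from $\pi$ beats $y$ on $B$ with probability at least $1/2$.
\end{enumerate}

\begin{claim}\label{clm:continuous}
For all $i$ and $B$ there is a continuous map $a\mapsto\pi_{i,B}(a)$ on $\mathcal A$ such that $\pi_{i,B}(a)$ is suitable for $(i,B)$ at $a$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:continuous}]
Lemma~\ref{lem:bid}, with $P=P_i(a)$, gives a suitable distribution at each $a$. For a fixed $\pi$, the points at which $\pi$ is suitable form an open subset of $\mathcal A$. Indeed, (i) consists of finitely many strict inequalities. Condition (ii) says that each $y\in\mathcal Z$ that $\pi$ beats with probability below $1/2$ satisfies $\Phi_\ell(y)>Kw_{i,\ell}$ for some $\ell<r$.

Cover $\mathcal A$ by finitely many such open sets, and mix the corresponding distributions by a subordinate partition of unity. Both (i) and (ii) are preserved under mixing.
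\end{proof}

Given $a$, every agent $i$ makes $L$ attempts. In attempt $k$ she draws $B_i^k\sim\mathcal D_i$ and then $z_i^k\sim\pi_{i,B_i^k}(a)$. All $nL$ attempts are independent. Let $Y=\one+\sum_{i,k}z_i^k$. By (i) and Claim~\ref{clm:total}, every outcome satisfies
\begin{equation}\label{eq:sum}
\Phi_\ell(\one)+\sum_{i,k}\Phi_\ell(z_i^k)\le1+L(n+\theta T)\qquad(0\le\ell\le r).
\end{equation}
Our choice of parameters gives
\begin{equation}\label{eq:T}
C\bigl(n+1+L(n+\theta T)\bigr)\le3CLn+T/2\le T.
\end{equation}

\noindent\textbf{The budgets.}
We now choose $a$ so that $a_{i,\ell}$ is the expected cost that agent $i$ faces at level $\ell$.

\begin{claim}\label{clm:fixed}
There is $a\in\mathcal A$ for which $\Ex\,\Phi_\ell(Y)\le T$ for all $0\le\ell\le r$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{clm:fixed}]
Define
\[
G(a)_{i,\ell}=\Ex\,\Phi_{i,\ell}(Y)\cdot\frac{T}{\max\{T,\ \Ex\,\Phi_\ell(Y)\}}.
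\]
The map $G$ is continuous by Claim~\ref{clm:continuous}, and it sends $\mathcal A$ into $\mathcal A$ by~\eqref{eq:load}. Let $a$ be a fixed point, which exists by Brouwer's theorem.

We use induction on $\ell$. The case $\ell=0$ follows from~\eqref{eq:sum} and~\eqref{eq:T}, since $\Phi_0$ is linear. Suppose $\Ex\,\Phi_\ell(Y)\le T$ for some $\ell<r$. Then $\Ex\,\Phi_{i,\ell}(Y)=a_{i,\ell}\le w_{i,\ell}$ for every $i$.

Apply Lemma~\ref{lem:moment} with $N=\Phi_{i,\ell}^{1/r^\ell}$ and $u=r^{\ell+1}$. The summands are the constant vector $\one$ and the $nL$ bids. Jensen's inequality gives $(\Ex N(Y))^u\le(\Ex\,\Phi_{i,\ell}(Y))^r\le w_{i,\ell}^r$, so
\[
\Ex\bigl[\Phi_{i,\ell}(Y)^r\bigr]\le C\Bigl(w_{i,\ell}^r+\Phi_{i,\ell}(\one)^r+\sum_{j,k}\Ex\bigl[\Phi_{i,\ell}(z_j^k)^r\bigr]\Bigr).
\]
Divide by $w_{i,\ell}^r$ and sum over $i$. By~\eqref{eq:costs}, \eqref{eq:sum} and~\eqref{eq:T},
\[
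\Ex\,\Phi_{\ell+1}(Y)\le C\Bigl(n+\Phi_{\ell+1}(\one)+\sum_{j,k}\Ex\,\Phi_{\ell+1}(z_j^k)\Bigr)\le T.\qedhere
\]
\end{proof}

\noindent\textbf{The allocation.}
Fix $a$ as in Claim~\ref{clm:fixed}, and let $Y_i=Y-\sum_kz_i^k$. Say that $Y_i$ is \emph{moderate} if $\Phi_{i,\ell}(Y_i)\le Kw_{i,\ell}/(2r)$ for all $\ell<r$.

By Markov's inequality, $\sum_{\ell=1}^r\Phi_\ell(Y)\le2rT$ with probability at least $1/2$. In that event every $Y_i$ is moderate, because
\[
\frac{\Phi_{i,\ell}(Y_i)}{w_{i,\ell}}\le\frac{\Phi_{i,\ell}(Y)}{w_{i,\ell}}\le\Phi_{\ell+1}(Y)^{1/r}\le(2rT)^{1/r}=\frac K{2r}.
\]

Now condition on a moderate value of $Y_i$. This does not affect the attempts of agent $i$. By Markov's inequality at each of the $r$ levels, a set $B\sim\mathcal D_i$ satisfies $Y_i|_B\in P_i(a)$ with probability at least $1/2$. By (ii), the bid $z_i^k$ therefore beats $Y_i$ on $B_i^k$ with probability at least $1/4$, independently for each $k$. So the probability that $Y_i$ is moderate and all her attempts fail is at most $(3/4)^L<1/(2n)$.

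By a union bound, with positive probability every agent $i$ has an attempt that beats $Y_i$. Choose one for each agent and apply Lemma~\ref{lem:disjoint}.
\end{proof}

Applying the theorem to the uniform distributions on canonical bundles gives the following.

\begin{corollary}\label{cor:ordinal}
Let $\gamma>0$. Every multi-hypergraph of rank $p$ with $n$ subadditive agents has a $1/2$-out-of-$d$ MMS allocation for all $d\ge p\,n^\gamma/c_\gamma$.
\end{corollary}

\subsection{Upper Bound}

Any positive guarantee needs $d\ge p$, as shown by $p$ agents who share $d<p$ items of equal value. In view of Theorem~\ref{thm:xos}, one might expect $d=O(p)$ to suffice for the ratio $1/2$. We show that it does not.

The induction in~\cite{CM25} adds an agent by finding two allocations for the earlier agents that are disjoint on her items. Our construction makes this doubling unavoidable $p-1$ times in succession.

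\begin{theorem}\label{thm:subupper}
For all $p\ge2$ and $1\le d<2^{p-1}$ there is a multi-hypergraph of rank $p$, with at most $2^{(p-1)^2}$ subadditive agents, in which every allocation gives some agent at most $1/3$ of her $1$-out-of-$d$ share.
\end{theorem}

\begin{proof}
Let $h=p-1$. The agents are the nodes of a complete $d$-ary tree of height $h$, so there are at most $(d+1)^h\le2^{h^2}$ of them. The leaves have pairwise disjoint sets $E_i$ of $d$ items each. For an internal node $i$, the set $E_i$ is the union of the sets $E_j$ of her children. Each item is incident to exactly $p$ agents.

A leaf has value $3$ for every set that meets $E_i$. We define the other valuations from the leaves upward. Call $U\subseteq E_i$ a \emph{$k$-supply} for $i$ if it can be divided among $i$ and her descendants so that every leaf among them gets at least $k$ of her incident items, and every internal node among them gets value at least $2$. We maintain the following property:
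\begin{center}
a node of height $\ell$ has no $2^{h-\ell}$-supply.
\end{center}
It holds for the leaves because $d<2^h$.

Let $i$ have height $\ell\ge1$, and put $k=2^{h-\ell}$. For a child $j$ of $i$, any two $k$-supplies intersect, since otherwise their union would be a $2k$-supply for $j$. Call $S$ \emph{poor} if, for every child $j$, the set $E_j\setminus S$ contains a $k$-supply for $j$. Subsets of poor sets are poor. By the intersection property, the union of two poor sets misses an item of every $E_j$.

Set $v_i(S)=0$ if $S\cap E_i=\emptyset$. For all other sets, let
\[
v_i(S)=\begin{cases}
1,&\text{if $S$ is poor},\\
3,&\text{if $S\supseteq E_j$ for some child $j$},\\
2,&\text{otherwise}.
\end{cases}
\]
This valuation is well defined and monotone. It is subadditive, because two sets of value $1$ have a union of value at most $2$, and any other two positive values sum to at least $3$.

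Suppose $i$ had a $k$-supply, and let $S$ be her part of it. For each child $j$, the parts given to the subtree of $j$ contain a $k$-supply for $j$ inside $E_j\setminus S$. Hence $S$ is poor and $v_i(S)\le1$, a contradiction. So the property holds for $i$.

Every agent has $\mu_i^d=3$. An allocation giving everyone more than $1$ would yield a $1$-supply for the root, and there is none.
\end{proof}

Given $n\ge2$, take $p=\lfloor\sqrt{\log_2n}\rfloor+1$ and $d=2^{p-1}-1$, and add agents with no incident items. The canonical fractional allocation has load at most $p/d$, which gives the following.

\begin{corollary}
The conclusion of Theorem~\ref{thm:round} can fail for fractional allocations of load $2^{-(1-o(1))\sqrt{\log_2n}}$, even if $1/2$ is replaced by any constant larger than $1/3$.
\end{corollary}

\section{Conclusions and Open Problems}

For subadditive agents, the optimal MMS ratio $1/2$ extends from multi-graphs to multi-hypergraphs whose rank is linear in the number of agents. The same ratio holds for shares defined by only $p\cdot n^{o(1)}$ bundles. Unlike for additive and XOS agents, $O(p)$ bundles are not enough. The following questions remain.

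\begin{itemize}
\item \textbf{The General Model:} How large can the constant in Theorem~\ref{thm:linear} be? Raising it to $1$ would show that $1/2$-MMS allocations always exist for subadditive valuations, as asked in~\cite{FF26}.
\item \textbf{The Exact Slack:} Does Theorem~\ref{thm:round} hold at load $2^{-C\sqrt{\log n}}$ for some constant $C$?
\item \textbf{Fixed Rank:} For fixed $p\ge3$, does some $d$ independent of $n$ guarantee a $1/2$-out-of-$d$ MMS allocation? Theorem~\ref{thm:subupper} requires $d\ge2^{p-1}$, and this value suffices for $p=2$~\cite{Fei25}.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AAM26} M.~Afshinmehr, A.~Ashuri, P.~Mahmoudkhan, K.~Mehlhorn, and A.~M.~Shahrezaei. EFX allocations exist on multi-graphs. arXiv:2606.18665, 2026.

\bibitem{Bud11} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{J. Political Economy}, 119(6):1061--1103, 2011.

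\bibitem{CCMS25} G.~Christodoulou, V.~Christoforidis, S.~Mastrakoulis, and A.~Sgouritsa. Maximin share guarantees for few agents with subadditive valuations. In \emph{IJCAI}, 2025.

\bibitem{CFKS23} G.~Christodoulou, A.~Fiat, E.~Koutsoupias, and A.~Sgouritsa. Fair allocation in graphs. In \emph{EC}, 2023.

\bibitem{CM25} G.~Christodoulou and S.~Mastrakoulis. Exact and approximate maximin share allocations in multi-graphs. arXiv preprint, 2025.

\bibitem{EG26} T.~Ezra and T.~Garbuz. Improved impossibility bounds for maximin share allocations. arXiv:2609.15085, 2026.

\bibitem{Fei09} U.~Feige. On maximizing welfare when utility functions are subadditive. \emph{SIAM J. Comput.}, 39(1):122--142, 2009.

\bibitem{Fei25} U.~Feige. From multi-allocations to allocations, with subadditive valuations. arXiv:2506.21493, 2025.

\bibitem{FF26} U.~Feige and A.~Fine. Constant-MMS allocations with subadditive valuations. arXiv:2612.31277, 2026.

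\bibitem{FR26} U.~Feige and S.~Rashkovits. Approximate APS allocations for XOS valuations by maximizing price-margins. arXiv:2612.42896, 2026.

\bibitem{FFGL13} M.~Feldman, H.~Fu, N.~Gravin, and B.~Lucier. Simultaneous auctions are (almost) efficient. In \emph{STOC}, 2013.

\bibitem{GHS22} M.~Ghodsi, M.~T.~Hajiaghayi, M.~Seddighin, S.~Seddighin, and H.~Yami. Fair allocation of indivisible goods: Beyond additive valuations. \emph{Artif. Intell.}, 303:103633, 2022.

\bibitem{HJ74} J.~Hoffmann-J{\o}rgensen. Sums of independent Banach space valued random variables. \emph{Studia Math.}, 52:159--186, 1974.

\bibitem{HZ25} X.~Huang and S.~Zhou. A strongly polynomial-time 7/9-approximation algorithm for maximin share allocations. arXiv:2511.13056, 2025.

\bibitem{LS26} B.~Li and A.~Sun. Toward constant-factor maximin share guarantees for subadditive valuations. arXiv:2611.05073, 2026.

\bibitem{LSS26} T.~Lianeas, A.~Sgouritsa, and M.~M.~Sotiriou. EFX allocation in (multi)hypergraphs. arXiv:2608.03171, 2026.

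\bibitem{KPW18} D.~Kurokawa, A.~D.~Procaccia, and J.~Wang. Fair enough: Guaranteeing approximate maximin shares. \emph{J. ACM}, 65(2):8:1--8:27, 2018.

\bibitem{MNP26} C.~MacRury, R.~Neogi, K.~Pashkovich, S.~Singla, S.~M.~Sundaram, and C.~Swamy. Efficient algorithms for online subadditive combinatorial allocations. arXiv:2610.09050, 2026.

\bibitem{MT10} R.~A.~Moser and G.~Tardos. A constructive proof of the general Lov\'asz local lemma. \emph{J. ACM}, 57(2), 2010.

\bibitem{NPS24} R.~Neogi, K.~Pashkovich, and C.~Swamy. Budget-feasible mechanism design: Simpler, better mechanisms and general payment constraints. In \emph{ITCS}, 2024.

\bibitem{NPS26} R.~Neogi, K.~Pashkovich, and C.~Swamy. Constant-factor maximin share allocations over subadditive valuations. arXiv:2612.35816, 2026.

\bibitem{PP24} J.~Park and H.~T.~Pham. A proof of the Kahn--Kalai conjecture. \emph{J. Amer. Math. Soc.}, 37:235--243, 2024.

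\bibitem{Ros20} M.~Rosenfeld. Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.}, 27(3), 2020.

\bibitem{SS25} M.~Seddighin and S.~Seddighin. Beating the logarithmic barrier for the subadditive maximin share problem. In \emph{EC}, 2025.

\bibitem{ST93} D.~B.~Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Math. Programming}, 62:461--474, 1993.

\bibitem{WW22} I.~M.~Wanless and D.~R.~Wood. A general framework for hypergraph coloring. \emph{SIAM J. Discrete Math.}, 36(3):1663--1677, 2022.

\end{thebibliography}
\end{document}
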